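\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbf{G}}

\title{\textsc{Topological recursion for fully simple maps\\ from a Tutte equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fully simple maps are enumerated by topological recursion on the spectral curve of ordinary maps with $x$ and $y$ exchanged. We give a short, direct proof of this theorem, which was conjectured by Borot and Garcia-Failde and first proved in 2021. Removing the face behind the root, one triangle at a time, yields an equation with a unique solution. The correlators of the recursion satisfy this equation because they satisfy the linear and quadratic loop equations.
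\end{abstract}

\tableofcontents

\section{Introduction: fully simple maps and their enumeration}

A \emph{map} of genus $g$ is a finite connected graph drawn on a closed oriented surface of genus $g$ and cutting it into discs, the \emph{faces}. Maps are considered up to orientation-preserving homeomorphism. An oriented edge \emph{belongs} to the face on its left, and the \emph{degree} of a face is the number of oriented edges belonging to it. Our maps carry $n\geq 1$ ordered \emph{roots}, which are oriented edges belonging to distinct faces. These $n$ faces are the \emph{boundary faces}, and the oriented edges belonging to them are the \emph{boundary edges}. The other faces are \emph{internal}.

\begin{defn}
A map is \emph{fully simple} if no two boundary edges point to the same vertex. A vertex to which no boundary edge points is called \emph{internal}. \hfill$\star$
\end{defn}

Fix $r\geq 2$ and complex weights $t_3,\ldots,t_{r+1}$ with $t_{r+1}\neq 0$. Internal faces are required to have degree in $\{3,\ldots,r+1\}$, and we put
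\[
V'(u)\coloneqq u-\sum_{j=3}^{r+1}t_j\,u^{j-1}.
\]

\begin{defn}
For $k_1,\ldots,k_n\geq 1$, let
\[
F_{g;k_1,\ldots,k_n}\coloneqq\sum_M t^{\,i(M)}\prod_{j=3}^{r+1}t_j^{f_j(M)}\ \in\ \mathbb{Z}[t_3,\ldots,t_{r+1}][[t]].
\]
The sum runs over fully simple maps of genus $g$ whose boundary faces have degrees $k_1,\ldots,k_n$. Here $i(M)$ counts internal vertices and $f_j(M)$ counts internal faces of degree $j$. \hfill$\star$
\end{defn}

Borot and Garcia-Failde \cite{BG} conjectured that these series are computed by topological recursion on the spectral curve of ordinary maps, after exchanging its two functions. Borot, Charbonnier and Garcia-Failde \cite{BCG} deduced this from the topological recursion for ciliated maps, which is the main theorem of \cite{BCEG}. Independently, Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{BDKS} deduced it from the recursion for ordinary maps, by means of monotone Hurwitz numbers, Fock space formulas and an analysis of the poles of sums over graphs. Their method is extended in \cite{ABDKS1}. One can also combine the functional relations of \cite{BCGLS} with the general $x$--$y$ swap theorem of \cite{ABDKS2}.

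The proof given here uses none of these results, nor the recursion for ordinary maps. Besides the encoding of maps by permutations, it only imports the basic properties of topological recursion stated in Section~\ref{sec:curve}. We never have to continue a combinatorial series analytically. We start from the correlators, which are rational by construction, and check that their Taylor coefficients obey the same equation as the maps.

Several ingredients have a history. Removing a triangle along a simple boundary goes back to Tutte \cite{Tut}, and was used with several boundaries by Krikun \cite{Kri}. Our equation is a combinatorial form of the $\widetilde{W}$-constraints of the matrix model with external field \cite{MMM,MMS}, a model linked to fully simple maps in \cite{BG}. The product over the sheets in Section~\ref{sec:product} is due to Chekhov, Eynard and Orantin \cite{CEO}, and their method underlies \cite{BCEG}. Bouchard and Eynard \cite{BE1,BE2} studied such products starting from the recursion, as we do. An elimination of auxiliary variables from $\mathcal{W}$-constraints, similar in spirit to Section~\ref{sec:elim}, was carried out for weighted Hurwitz numbers by Chidambaram, Do{\l}\k{e}ga and Osuga \cite{CDO}. Our contribution is to put these ideas together into a direct argument for fully simple maps.

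\medskip
\noindent\textbf{Outline.} The main statement is Theorem~\ref{thm:main}. In Section~\ref{sec:gluings} we introduce gluings with legs, and characterise their generating series by an equation $V'(D)\cdot 1=y$, where the operator $D$ adds a triangle. Section~\ref{sec:relating} identifies these gluings with fully simple maps. In Section~\ref{sec:TR} we show that, on the spectral curve, $\xi-D$ divides $V'(\xi)-y$ on the left, and the equation follows by setting $\xi=D$. We then recover Theorems~4.8 and~4.9 of \cite{BCG} in their original normalisation. Section~\ref{sec:app} contains a consequence and an example.

\section{Gluings with legs}\label{sec:gluings}

\subsection{Definitions and weights}

\begin{defn}[\emph{Gluings}]
A \emph{gluing} is a finite set of \emph{sides} with a distinguished element, the \emph{root}, together with a permutation $\phi$ and an involution $\iota$ which generate a transitive group. The cycles of $\phi$ are its \emph{polygons}, the $2$-cycles of $\iota$ are its \emph{edges}, and the cycles of $\gamma\coloneqq\iota\circ\phi$ are its \emph{vertices}. A \emph{leg} is a side fixed by $\phi$ and not by $\iota$. Polygons not containing the root must have length in $\{1\}\cup\{3,\ldots,r+1\}$. We consider two families, up to isomorphism.
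\begin{itemize}
\item In $\GG$, the involution $\iota$ has no fixed point, and the root is a leg.
\item In $\GG_k$, for $k\geq0$, the root is the only fixed point of $\iota$. It is denoted $\ast$, and its polygon has length $k+1$.
\end{itemize}
The genus is defined by $2-2g=\#\text{vertices}-\#\text{edges}+\#\text{polygons}$. \hfill$\star$
\end{defn}

Thus an element of $\GG$ is a map in which faces of degree $1$ are allowed. For $k \geq 1$, erasing $\ast$ from an element of $\GG_k$ leaves a map of the same genus, so $\ast$ just marks a corner in a face of degree $k$. By transitivity, gluings have no non-trivial automorphism.

\begin{defn}[\emph{Weights}]
Let $y,\hbar,p_1,p_2,\ldots$ be formal variables and put $p_0\coloneqq t$. Write $\ell(v)$ for the number of legs other than the root in a vertex $v$, and $v_0$ for the vertex containing the root. Let $f_j$ be the number of polygons of length $j$ not containing the root. The \emph{weight} of a gluing is
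\[
\hbar^g\,y^{\ell(v_0)}\prod_{v\neq v_0}p_{\ell(v)}\prod_{j=3}^{r+1}t_j^{f_j}.
\]
The total weights of $\GG$ and $\GG_k$ are denoted $X$ and $U_k$. \hfill$\star$
\end{defn}

We grade the ring $\mathcal{A}\coloneqq\CC[[y,t,\hbar,p_1,p_2,\ldots]]$ by
\[
\deg y=1,\qquad \deg p_l=l+2\quad(l\geq0),\qquad\deg\hbar=4.
\]
By the definition of the genus, the weight has degree $1+\sum_{j\geq3}(j-2)f_j$ on $\GG$, and $k+\sum_{j\geq3}(j-2)f_j$ on $\GG_k$. The degree also bounds the number of legs, so each family has finitely many gluings of given degree. Hence $X$ and $U_k$ lie in $\mathcal{A}$, and $X$ has no constant term.

\subsection{The Tutte equation}

Let $[\,\cdot\,]_+$ discard the negative powers of $y$. For $Y,f\in\mathcal{A}$, define
\begin{equation}\label{eq:D}
P\coloneqq\sum_{l\geq0}\frac{p_l}{y^{l+1}},\qquad
\nabla\coloneqq\sum_{l\geq1}l\,y^{l-1}\frac{\partial}{\partial p_l},\qquad
D_Yf\coloneqq[Pf]_++\hbar\nabla f+Yf.
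\end{equation}
The operator $D_Y$ is $\CC$-linear, and $D_Y\cdot 1=Y$.

\begin{lem}\label{lem:tutte}
We have
\[
U_0=1,\qquad U_{k+1}=D_XU_k,\qquad X=y+\sum_{j=3}^{r+1}t_j\,U_{j-1}.
\]
Consequently $V'(D_X)\cdot1=y$. \hfill$\star$
\end{lem}

\begin{proof}
The only element of $\GG_0$ consists of the side $\ast$ alone, and its weight is $1$.

Take a gluing in $\GG_{k+1}$, put $s=\phi(\ast)$, and replace $\phi$ by $\phi\circ(\ast\ s)$. This shortens the root polygon by one and turns $s$ into a leg. Every orbit of the new group contains $\ast$ or $s$. We therefore obtain either a gluing $G\in\GG_k$ with a chosen leg $s$, or a gluing $G\in\GG_k$ together with a gluing $G'\in\GG$ rooted at $s$. Composing with $(\ast\ s)$ again inverts the construction, so it is a bijection.

We follow the weight through the inverse operation. It keeps the edges, lowers the number of polygons by one, and replaces $\gamma$ by $\gamma\circ(\ast\ s)$. Afterwards $s$ is no longer a leg. Let $m$ be the number of legs in the root vertex $v_0$ of $G$.
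\begin{itemize}
\item \emph{The leg $s$ lies in $v_0$.} Then $v_0$ is cut in two and the genus is unchanged. If $s$ is the $(l+1)$-th leg after $\ast$, the new root vertex has $m-1-l$ legs and the other part has $l$ legs. Summing over $s$ replaces $y^m$ by $\sum_{l=0}^{m-1}p_l\,y^{m-1-l}=[Py^m]_+$.
\item \emph{The leg $s$ lies in another vertex of $G$, which has $l$ legs.} This vertex is joined to $v_0$ and the genus rises by one. Summing over the $l$ choices of $s$ replaces $y^mp_l$ by $\hbar\,l\,y^{m+l-1}$. Summing over the vertex gives the operator $\hbar\nabla$.
\item \emph{The leg $s$ is the root of $G'$.} The two root vertices are joined, the genera add, and the weights multiply. Summing over $G'$ gives multiplication by $X$.
\end{itemize}
This proves $U_{k+1}=D_XU_k$.

Finally, take a gluing in $\GG$ with root $s$, and put $s'=\iota(s)$. If $s'$ is a leg, there are no other sides and the weight is $y$. Otherwise $s'$ lies on a polygon of length $j\geq3$. Delete $s$, make $s'$ a fixed point of $\iota$, and take it as the new root. This is a bijection onto $\GG_{j-1}$. Since $\gamma(s)=s'$, its only effect on the vertices is to erase $s$ from $v_0$. One edge and one polygon disappear, so the genus is unchanged, and the weight loses exactly the factor $t_j$.
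\end{proof}

\begin{lem}\label{lem:unique}
If $Y\in\mathcal{A}$ has no constant term and $V'(D_Y)\cdot1=y$, then $Y=X$. \hfill$\star$
\end{lem}

\begin{proof}
The equation reads $Y=y+\sum_{j\geq3}t_jD_Y^{j-2}Y$. Call \emph{order} of a series the least degree of its monomials. Each of the three terms of $D_Y$ raises the order by at least one, and the same holds for $D_X$. Suppose that $Y-X$ has order at least $d$. From
\[
D_Y^mY-D_X^mX=D_Y\big(D_Y^{m-1}Y-D_X^{m-1}X\big)+(Y-X)\,D_X^{m-1}X
\]
we see by induction that $D_Y^mY-D_X^mX$ has order at least $d+1$ for all $m\geq1$. Subtracting the equations for $Y$ and $X$, we find that $Y-X$ has order at least $d+1$. Hence $Y=X$.
\end{proof}

\section{Relating fully simple maps and gluings}\label{sec:relating}

Shrinking each boundary face of a fully simple map to a point, while keeping a small loop for each boundary edge, produces a gluing with legs. We make this precise with permutations. The description of full simplicity by a first-return map is the one used in \cite{BCDG,BCG}.

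A map amounts to a pair of permutations $(\sigma_1,\sigma_2)$ of its oriented edges which generate a transitive group \cite{LZ}. The fixed-point-free involution $\sigma_1$ reverses the orientation, and $\sigma_2$ moves to the next oriented edge of the same face. Each cycle of $\sigma_1\sigma_2$ consists of the oriented edges pointing to one vertex.

\begin{lem}\label{lem:bij}
We have
\begin{equation}\label{eq:X}
X=\sum_{g,n\geq0}\frac{\hbar^g}{n!}\sum_{k_0,\ldots,k_n\geq1}F_{g;k_0,\ldots,k_n}\,y^{k_0-1}\prod_{i=1}^n\frac{p_{k_i}}{k_i}.
\end{equation}
\hfill$\star$
\end{lem}

\begin{proof}
Consider maps with one rooted boundary face and an unordered set of further, unrooted, boundary faces. Let $\mathcal{B}$ be the set of boundary edges. Write $\sigma_2=\phi\beta$, where $\phi$ is the product of the internal faces and $\beta$ is the product of the boundary faces. Put $\iota=\sigma_1$ and $\gamma=\iota\phi$. The fixed points of $\phi$ are exactly the elements of $\mathcal{B}$, and the vertices of the map are the cycles of $\gamma\beta$.

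For a permutation $\pi$, let $\pi^\partial$ be its first-return map on $\mathcal{B}$. The map is fully simple if and only if $(\gamma\beta)^\partial=\mathrm{Id}$. As $\beta$ fixes everything outside $\mathcal{B}$, we have $(\gamma\beta)^\partial=\gamma^\partial\beta$ on $\mathcal{B}$. So full simplicity means
\[
\beta|_{\mathcal{B}}=(\gamma^\partial)^{-1}.
\]
Thus $\beta$ is determined by $(\phi,\iota)$, and every pair $(\phi,\iota)$ admits such a $\beta$. Since $\beta$ then preserves each cycle of $\gamma$, the groups $\langle\sigma_1,\sigma_2\rangle$ and $\langle\phi,\iota\rangle$ have the same orbits. Forgetting $\beta$ is therefore a bijection from the fully simple maps under consideration onto $\GG$.

Boundary faces of degree $k$ become vertices with $k$ legs. Internal vertices become vertices without legs, because $\gamma\beta$ and $\gamma$ have the same cycles avoiding $\mathcal{B}$. If there are $n+1$ boundary faces, the bijection trades $\#\mathcal{B}$ vertices and $n+1$ faces for $n+1$ vertices and $\#\mathcal{B}$ polygons, so it preserves the genus. Lastly, there are $n!\,k_1\cdots k_n$ ways to order and root the $n$ further boundary faces. They give distinct maps, as a rooted map has no non-trivial automorphism.
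\end{proof}

\section{Topological recursion for fully simple maps}\label{sec:TR}

\subsection{The spectral curve and the theorem}\label{sec:curve}

\begin{defn}\label{def:curve}
Let $\sx(z)\coloneqq z+a+b/z$, and let $\sy(z)$ be the polynomial part of the Laurent polynomial $V'(\sx(z))$. The parameters $a,b$ are the power series in $t$ without constant term such that
\begin{equation}\label{eq:ab}
\sy(0)=0,\qquad b\,\sy'(0)=t.
\end{equation}
\hfill$\star$
\end{defn}

The left-hand sides of \eqref{eq:ab} are polynomials in $(a,b)$ with linear parts $a-2t_3b$ and $b$. So $a$ and $b$ exist and are unique, they converge for small $t$, and their coefficients are polynomials in $t_3,\ldots,t_{r+1}$. The polynomial $\sy$ has degree $r$ and leading coefficient $-t_{r+1}$. At $t=0$ we have $\sx=z$ and $\sy=V'(z)$. Near $z=0$ the function $\sy$ is a local coordinate, and $\sx-t/\sy$ is holomorphic.

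This is the spectral curve of ordinary maps (see Section~\ref{sec:ident}), but we use $\sy$ as the covering map. Let $\mathcal{R}\subset\CC$ be the set of zeros of $\sy'$. Assume that they are simple and that $\sx$ is holomorphic with $\sx'\neq0$ at each of them. Near $\rho\in\mathcal{R}$, write $z\mapsto\bar z$ for the non-trivial holomorphic involution preserving $\sy$. Topological recursion \cite{EO} starts from
\[
\omega_{0,1}=\sx\,\dd\sy,\qquad\omega_{0,2}=\frac{\dd z_1\dd z_2}{(z_1-z_2)^2},
\]
and defines, for $2g-2+n>0$ and $I=(z_2,\ldots,z_n)$,
\[
\omega_{g,n}(z_1,I)=\sum_{\rho\in\mathcal{R}}\Res_{z=\rho}\frac{\frac12\int_{\bar z}^{z}\omega_{0,2}(z_1,\cdot)}{\omega_{0,1}(z)-\omega_{0,1}(\bar z)}\,\mathcal{Q}'_{g,n}(z,I).
\]
Here $\mathcal{Q}'_{g,n}$ is obtained by dropping the terms containing $\omega_{0,1}$ from
\[
\mathcal{Q}_{g,n}(z,I)\coloneqq\omega_{g-1,n+1}(z,\bar z,I)+\sum_{\substack{h+h'=g\\ J\sqcup J'=I}}\omega_{h,1+\#J}(z,J)\,\omega_{h',1+\#J'}(\bar z,J'),
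\]
with the convention $\omega_{-1,n}=0$. We use two standard facts; see \cite[Section 4]{EO} and \cite[Section 2]{BS}.
\begin{itemize}
\item[(T1)] The $\omega_{g,n}$ are symmetric. For $2g-2+n>0$ they are finite linear combinations of forms $\prod_i\dd z_i/(z_i-\rho_i)^{d_i}$ with $\rho_i\in\mathcal{R}$ and $d_i\geq2$.
\item[(T2)] \emph{Linear and quadratic loop equations.} For all $g\geq0$ and $n\geq1$, the expressions
\[
\frac{\omega_{g,n}(z,I)+\omega_{g,n}(\bar z,I)}{\dd\sy(z)}\qquad\text{and}\qquad\frac{\mathcal{Q}_{g,n}(z,I)}{\dd\sy(z)^2}
\]
have no pole at $z=\rho$, for generic $I$.
\end{itemize}
When the points of $I$ stay in $\CC\setminus\mathcal{R}$, both expressions in (T2) are locally a holomorphic function of $(z,I)$ divided by a power of $z-\rho$. So (T2) says that they are \emph{jointly} holomorphic there.

\begin{thm}\label{thm:main}
Assume that the ramification points are simple, that is, the discriminant of $\sy'$ does not vanish identically in $t$. For small $t\neq0$ the series $F_{g;k_1,\ldots,k_n}$ converge and, for all $g\geq0$ and $n\geq1$,
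\begin{equation}\label{eq:main}
\omega_{g,n}-\delta_{g,0}\delta_{n,1}\,\frac{t\,\dd y_1}{y_1}-\delta_{g,0}\delta_{n,2}\,\frac{\dd y_1\dd y_2}{(y_1-y_2)^2}
=\sum_{k_1,\ldots,k_n\geq1}F_{g;k_1,\ldots,k_n}\prod_{i=1}^ny_i^{k_i-1}\dd y_i
\end{equation}
near $z_1=\cdots=z_n=0$, where $y_i=\sy(z_i)$. In particular, the right-hand side continues to a rational form on the spectral curve. \hfill$\star$
\end{thm}

The left-hand side of \eqref{eq:main} is holomorphic at the origin. Denote by $\widetilde F_{g;k_1,\ldots,k_n}$ its Taylor coefficients, and by $\widetilde X$ the series \eqref{eq:X} built from them. We have to prove that $\widetilde F=F$.

\begin{lem}\label{lem:generic}
It suffices to prove $\widetilde F=F$ when $V'$ has $r-1$ distinct critical values, all non-zero. In that case each $\widetilde F_{g;k_1,\ldots,k_n}$ is holomorphic in $t$ near $0$. \hfill$\star$
\end{lem}

\begin{proof}
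The recursion and the Taylor expansion compute each $\widetilde F$ from $a$, $b$, the $t_j$ and the points of $\mathcal{R}$. They use ring operations over $\mathbb{Q}$ and divisions by $\sy''(\rho)$, $\rho-\rho'$, $\rho^2-b$, $\rho$ and $\sy'(0)$, for distinct $\rho,\rho'\in\mathcal{R}$. The result is symmetric in the points of $\mathcal{R}$. Hence $\widetilde F=N/\Delta^m$, where $N$ is a universal polynomial in $a,b,t_3,\ldots,t_{r+1}$ and
\[
\Delta\coloneqq t_{r+1}\cdot\sy'(0)\cdot\operatorname{resultant}(\sy',z^2-b)\cdot\operatorname{disc}(\sy').
\]
Since $V''(0)=1$, the first three factors are non-zero at $t=0$. Under the hypothesis of the theorem, the recursion is thus well defined for small $t\neq0$, and the claim is the identity $\Delta^mF=N$ in $\CC[[t]]$.

Each coefficient of this identity is polynomial in $t_3,\ldots,t_{r+1}$, so we may check it on a non-empty Zariski-open set. The stated condition defines such a set, as it holds for $V'(u)=u-u^r$. On this set $\Delta\neq0$ at $t=0$.
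\end{proof}

We assume this condition from now on. We fix $t$ so small that $\sy$ also has $r-1$ distinct non-zero critical values.

\subsection{The product over the sheets}\label{sec:product}

We collect the correlators into series in $\hbar,p_1,p_2,\ldots$ All analytic statements about these series are meant coefficient by coefficient. For $m\geq1$, let
\begin{equation}\label{eq:Omega}
\Omega(z_1,\ldots,z_m)\coloneqq\sum_{g,n\geq0}\frac{\hbar^{g+m-1}}{n!}\Res_{u_1=0}\cdots\Res_{u_n=0}
\frac{\omega_{g,m+n}(z_1,\ldots,z_m,u_1,\ldots,u_n)}{\dd\sy(z_1)\cdots\dd\sy(z_m)}\prod_{i=1}^n\sum_{k\geq1}\frac{p_k}{k\,\sy(u_i)^k}.
\end{equation}
This series is symmetric in the $z_i$. It contains two special terms:
\begin{equation}\label{eq:special}
\sx(z_1)\quad\text{for }m=1,\qquad\qquad\frac{\hbar}{(z_1-z_2)^2\,\sy'(z_1)\sy'(z_2)}\quad\text{for }m=2.
\end{equation}
By (T1) and the formula for $\omega_{0,2}$, all its other coefficients are finite linear combinations of functions
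\begin{equation}\label{eq:shape}
\prod_{i=1}^m\frac{1}{(z_i-q_i)^{d_i}\,\sy'(z_i)},\qquad q_i\in\mathcal{R}\cup\{0\},\quad d_i\geq2.
\end{equation}
In particular, $\Omega$ is holomorphic at tuples of distinct points of $\CC\setminus(\mathcal{R}\cup\{0\})$.

For finite sets $S$ and $Z$ of such points, and a new variable $\xi$, put
\[
E(S)\coloneqq\sum_{\pi\vdash S}\ \prod_{B\in\pi}\Omega(B),\qquad\qquad
\mathcal{E}_Z(\xi)\coloneqq\sum_{S\subseteq Z}(-1)^{\#S}\,\xi^{\#Z-\#S}\,E(S).
\]
The first sum runs over the set partitions of $S$, and $E(\emptyset)=1$. At $\hbar=p_1=p_2=\cdots=0$, the polynomial $\mathcal{E}_Z(\xi)$ reduces to $\prod_{z\in Z}(\xi-\sx(z))$.

\begin{lem}\label{lem:global}
Let $Z=\sy^{-1}(y)$. The coefficients of $\mathcal{E}_Z(\xi)$ are Laurent polynomials in $y$, and
\[
\big[\mathcal{E}_Z(\xi)\big]_+=\frac{y-V'(\xi)}{t_{r+1}}.
\]
\hfill$\star$
\end{lem}

\begin{proof}
The coefficients are symmetric rational functions of the $r$ roots of $\sy(z)=y$, hence rational functions of $y$. They can only have poles at $0$, at $\infty$ and at the critical values of $\sy$.

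\medskip
\noindent\textbf{At a critical value.} For $y$ near $\sy(\rho)$, we have $Z=\{z,\bar z\}\sqcup T$ with $z$ near $\rho$. The points of $T$ are holomorphic in $y$, remain distinct, and avoid $\mathcal{R}\cup\{0\}$. So $E(S)$ is holomorphic for $S\subseteq T$. Sorting partitions according to the blocks of $z$ and $\bar z$ gives
\begin{align*}
E(z,S)+E(\bar z,S)&=\sum_{A\subseteq S}\Big(\Omega(z,A)+\Omega(\bar z,A)\Big)\,E(S\setminus A),\\
E(z,\bar z,S)&=\sum_{A\subseteq S}\Big(\Omega(z,\bar z,A)+\sum_{A'\sqcup A''=A}\Omega(z,A')\,\Omega(\bar z,A'')\Big)\,E(S\setminus A).
\end{align*}
The two brackets come from the two expressions in (T2) with $I=(A,u_1,\ldots,u_n)$. Indeed, divide those expressions by $\dd\sy$ at the points of $A$, take the residues in the $u_i$ as in \eqref{eq:Omega}, and sum over $g,n$ with weight $\hbar^{g+\#A}/n!$. Both brackets are therefore holomorphic at $z=\rho$. As $\mathcal{E}_Z$ is a combination of $E(S)$, $E(z,S)+E(\bar z,S)$ and $E(z,\bar z,S)$ for $S\subseteq T$, it has no pole at $\sy(\rho)$.

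\medskip
\noindent\textbf{At infinity.} Put $\lambda=|y|^{1/r}$. The points $z_i\in Z$ are asymptotic to the distinct $r$-th roots of $-y/t_{r+1}$. So $z_i$ and the differences $z_i-z_j$ have size $\lambda$, while $\sy'(z_i)$ has size $\lambda^{r-1}$. From \eqref{eq:special} and \eqref{eq:shape} we get
\[
\Omega(z_i)=\sx(z_i)+O(\lambda^{-r}),\qquad\Omega(B)=O(\lambda^{-r})\quad\text{if }\#B\geq2.
\]
By the definition of $\sy$, we have $V'(\sx(z_i))=y+O(\lambda^{-1})$, and $V''$ has size $\lambda^{r-1}$ around $\sx(z_i)$. The $r$ roots of $V'(\xi)=y$ can thus be labelled so that $\xi_i=\sx(z_i)+O(\lambda^{-r})$.

Insert these estimates in $E(S)$. Every term other than $\prod_{z_i\in S}\xi_i$ contains a factor $O(\lambda^{-r})$ and at most $r-1$ factors $O(\lambda)$. It follows that
\[
\mathcal{E}_Z(\xi)=\prod_{i=1}^r(\xi-\xi_i)+O(\lambda^{-1})=\frac{y-V'(\xi)}{t_{r+1}}+O(\lambda^{-1}).
\]
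This determines the polynomial part of a Laurent polynomial.
\end{proof}

\subsection{Recovering the Tutte equation}\label{sec:elim}

For $y$ near $0$, write $\sy^{-1}(y)=\{z_0\}\sqcup T$, where $z_0$ is the root near $0$. Since $0$ is not a critical value, the points of $T$ are holomorphic in $y$, remain distinct, and avoid $\mathcal{R}\cup\{0\}$. Hence $\mathcal{E}_T(\xi)$ is a polynomial in $\xi$ with coefficients in $\CC[[y,\hbar,p_1,p_2,\ldots]]$. We abbreviate $D\coloneqq D_{\widetilde X}$, which acts on this ring.

\begin{lem}\label{lem:factor}
With $Z=\sy^{-1}(y)$, we have $\big[\mathcal{E}_Z(\xi)\big]_+=(\xi-D)\,\mathcal{E}_T(\xi)$. \hfill$\star$
\end{lem}

\begin{proof}
We claim that, as Laurent expansions at $y=0$,
\begin{equation}\label{eq:insert}
\Omega(z_0)=P+\widetilde X,\qquad\qquad\Omega(z_0,B)=\hbar\nabla\Omega(B)\quad\text{for }\emptyset\neq B\subseteq T.
\end{equation}
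For the first identity, substitute the expansion defining $\widetilde F$ in \eqref{eq:Omega}. The regular terms give $\widetilde X$. The two singular terms give $t/y$ and
\[
\sum_{k\geq1}\Res_{y'=0}\frac{\dd y'}{(y-y')^2}\,\frac{p_k}{k\,(y')^k}=\sum_{k\geq1}\frac{p_k}{y^{k+1}},
\]
which add up to $P$. For the second identity, let $\eta$ be a $1$-form holomorphic at $0$. Taylor's formula gives
\[
\nabla\Res_{u=0}\eta(u)\sum_{k\geq1}\frac{p_k}{k\,\sy(u)^k}=\sum_{k\geq1}y^{k-1}\Res_{u=0}\frac{\eta(u)}{\sy(u)^k}=\frac{\eta(z_0)}{\dd\sy(z_0)}.
\]
All the correlators in $\Omega(B)$ are holomorphic at $u_i=0$. So $\nabla$ turns one of the $n$ variables $u_i$ into $z_0$, which proves \eqref{eq:insert}.

In a partition of $\{z_0\}\sqcup S$, the point $z_0$ is either alone or added to a block of a partition of $S$. Since $\nabla$ is a derivation, \eqref{eq:insert} yields
\[
E(z_0,S)=(P+\widetilde X+\hbar\nabla)\,E(S)\qquad\text{for }S\subseteq T.
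\]
Summing over $S$ gives $\mathcal{E}_Z=(\xi-P-\widetilde X-\hbar\nabla)\,\mathcal{E}_T$. It remains to apply $[\,\cdot\,]_+$ and compare with \eqref{eq:D}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\mathcal{E}_T(\xi)=\sum_{k=0}^{r-1}\xi^ke_k$, and put $e_{-1}=e_r=0$. Lemmas~\ref{lem:global} and~\ref{lem:factor} give
\[
\frac{y-V'(\xi)}{t_{r+1}}=\sum_{k=0}^{r}\xi^k\,(e_{k-1}-De_k).
\]
Apply $D^k$ to the coefficient of $\xi^k$ and sum over $k$. The right-hand side telescopes to $0$. On the left, the coefficient of $\xi^0$ is $y/t_{r+1}$ and the others are constants. We obtain
\[
V'(D_{\widetilde X})\cdot1=y.
\]

Each coefficient of this equation in $y,\hbar,p_1,p_2,\ldots$ is a polynomial relation between $t$ and finitely many of the $\widetilde F$. It holds for all small $t$, hence also for the Taylor series in $t$. So $\widetilde X$ defines a solution in $\mathcal{A}$. Its constant term is the value of $\sx-t/\sy$ at $t=0$ and $z=0$. This value is $0$, because $\sx=z$ when $t=0$.

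Lemma~\ref{lem:unique} now gives $\widetilde X=X$. Both $\widetilde F$ and $F$ are symmetric in their indices $k_i$, so $\widetilde F=F$ by Lemma~\ref{lem:bij}. Lemma~\ref{lem:generic} completes the proof.
\end{proof}

\subsection{Identification with the exchanged curve}\label{sec:ident}

Only a change of notation separates Theorem~\ref{thm:main} from the statements of \cite{BCG}. Put $\alpha=t^{-1}$, $c^2=b$ and $\theta=c/z$. Then $\sx=a+c(\theta+\theta^{-1})$, and $\sy$ is the part of $V'(\sx)$ which is polynomial in $\theta^{-1}$. The conditions \eqref{eq:ab} say that $\sy\sim(\alpha c\theta)^{-1}$ as $\theta\to\infty$. This is the usual spectral curve $(\sx,\sy)$ of ordinary maps \cite[Section 3.1.3]{Eyn}.

In \cite{BCG} a map has weight $\alpha^{2-2g-\#\text{vertices}}\prod_jt_j^{f_j}$. A fully simple map has $k_1+\cdots+k_n$ non-internal vertices, so the generating series used there is
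\[
X_{g,n}(w_1,\ldots,w_n)=\delta_{g,0}\delta_{n,1}\frac{\alpha}{w_1}+\sum_{k_1,\ldots,k_n\geq1}\alpha^{2-2g-k_1-\cdots-k_n}F_{g;k_1,\ldots,k_n}\prod_{i=1}^nw_i^{k_i-1}.
\]
Substituting $y_i=w_i/\alpha$ in \eqref{eq:main} gives the following.

\begin{cor}
Under the hypothesis of Theorem~\ref{thm:main}, and with $w_i=\alpha\,\sy(z_i)$,
\[
\bigg(X_{g,n}(w_1,\ldots,w_n)+\frac{\delta_{g,0}\delta_{n,2}\,\alpha^2}{(w_1-w_2)^2}\bigg)\dd w_1\cdots\dd w_n=\alpha^{2-2g}\,\omega_{g,n}(z_1,\ldots,z_n),
\]
where the $\omega_{g,n}$ are the correlators of the exchanged curve $(\sy,\sx)$. \hfill$\star$
\end{cor}

This is the conjecture of \cite{BG}, that is, \cite[Theorem 4.9]{BCG}. For \cite[Theorem 4.8]{BCG}, put $\zeta=z+a$ and $Q(\zeta)=\sy(z)$. The curve of that theorem is
\[
\bigg(Q(\zeta),\ \alpha\zeta+\frac{1}{Q'(a)(\zeta-a)}\bigg)=(\sy,\alpha\sx).
\]
Its correlators are $\alpha^{2-2g-n}\omega_{g,n}$, by the homogeneity of the recursion. So they equal $\alpha^{-n}$ times the left-hand side above, as that theorem asserts.

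\section{Applications}\label{sec:app}

\subsection{Enumeration of fully simple maps}

The proof of Lemma~\ref{lem:generic} shows that each $F_{g;k_1,\ldots,k_n}$ is a polynomial in $a,b,t_3,\ldots,t_{r+1}$ divided by a power of $\Delta$. In particular it is algebraic in $t$.

As a check of the signs, consider triangulations without internal vertices, so that $r=2$ and $t=0$. The Tutte equation is
\[
X=y+t_3\big(X^2+[PX]_++\hbar\nabla X\big).
\]
Starting from $y$, it successively produces the terms $t_3y^2$, $t_3^2p_1$ and $t_3^3\hbar$. Thus $F_{1;1}=t_3^3$ at $t=0$. On the curve $\sx=z$, $\sy=z-t_3z^2$, the recursion gives
\[
\omega_{1,1}=\frac{\dd z}{16\,t_3\,(z-\rho)^4},\qquad\rho=\frac{1}{2t_3},
\]
and the value of $\omega_{1,1}/\dd\sy$ at $z=0$ is indeed $t_3^3$.

\subsection{Relation to the matrix model with external field}

The following dictionary explains where the operator $D$ comes from; it plays no part in the proof. Gluings with legs are dual to the Feynman graphs of the formal integral over $N\times N$ Hermitian matrices
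\[
\mathcal{Z}(A)=\int\dd M\,e^{-\epsilon^{-1}\operatorname{Tr}(V(M)-AM)},\qquad\hbar=\epsilon^2,\quad p_k=\epsilon\operatorname{Tr}A^k.
\]
The variable $y$ stands for the matrix $A$, and $D_X$ stands for the matrix derivative $\epsilon\,\partial_A$ conjugated by $\mathcal{Z}$. Lemma~\ref{lem:tutte} then becomes the Ward identity $V'(\epsilon\,\partial_A)\mathcal{Z}=A\mathcal{Z}$, whose expansion in powers of $A$ gives the $\widetilde W$-constraints studied in \cite{MMM,MMS}.

\end{document}
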